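\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=1.5in,right=1.5in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Parabolic invariance from cover relations]{Parabolic combinatorial
invariance from cover relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a simpler proof of the theorem of Barkley and Gaetz that the
Combinatorial Invariance Conjecture for Kazhdan--Lusztig polynomials is
equivalent to its two parabolic versions. The structure theory of Bruhat order
on parabolic quotients is replaced by one lemma about deleting letters from a
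reduced word.
\end{abstract}
\maketitle

\section{Introduction}

To each pair $u,v$ of elements of a Coxeter group $W$, Kazhdan and Lusztig
\cite{KL} attached polynomials $R_{u,v}$ and $P_{u,v}$ in $\mathbb{Z}[q]$. The
first family describes the bar involution of the Hecke algebra and the second
describes its canonical basis. Although their definitions involve the group
structure, the \emph{Combinatorial Invariance Conjecture} predicts that they
depend only on the Bruhat interval $[u,v]$ as an abstract poset.

\begin{conjecture}[Lusztig; Dyer \cite{Dyer}]
\label{conj:cic}
If $[u_1,v_1]\subseteq W_1$ and $[u_2,v_2]\subseteq W_2$ are isomorphic Bruhat
intervals, then $R_{u_1,v_1}=R_{u_2,v_2}$ and $P_{u_1,v_1}=P_{u_2,v_2}$.
\end{conjecture}

Deodhar \cite{Deodhar} introduced \emph{parabolic} versions $R^{J,x}_{u,v}$ and
$P^{J,x}_{u,v}$, which depend on a set $J$ of simple generators and a parameter
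$x\in\{-1,q\}$, and are indexed by the set $W^J$ of minimal coset
representatives. Conjecture~\ref{conj:cic} has two extensions to this setting.
Put $[u,v]^J=[u,v]\cap W^J$, and write $A^J_{u,v}$ for the set of those atoms of
$[u,v]$ which belong to $W^J$. In both statements below,
$u_i,v_i\in W_i^{J_i}$ for $i=1,2$, and $\varphi:[u_1,v_1]\to[u_2,v_2]$ is an
isomorphism of posets.

\begin{conjecture}[Marietti \cite{Marietti1,Marietti2}]
\label{conj:parabolic}
If $\varphi([u_1,v_1]^{J_1})=[u_2,v_2]^{J_2}$, then:
\begin{itemize}
\item[(a)] $R^{J_1,x}_{u_1,v_1}=R^{J_2,x}_{u_2,v_2}$ for both values of $x$;
\item[(b)] $P^{J_1,x}_{u_1,v_1}=P^{J_2,x}_{u_2,v_2}$ for both values of $x$.
\end{itemize}
\end{conjecture}

\begin{conjecture}[Barkley--Gaetz \cite{BG}]
\label{conj:atoms}
If $\varphi(A^{J_1}_{u_1,v_1})=A^{J_2}_{u_2,v_2}$, then:
\begin{itemize}
\item[(a)] $R^{J_1,x}_{u_1,v_1}=R^{J_2,x}_{u_2,v_2}$ for both values of $x$;
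\item[(b)] $P^{J_1,q}_{u_1,v_1}=P^{J_2,q}_{u_2,v_2}$.
\end{itemize}
\end{conjecture}

Our purpose is to give a simpler proof of the following result, for arbitrary
Coxeter groups.

\begin{theorem}[{Barkley--Gaetz \cite[Thm.~1.6]{BG}}]
\label{thm:main}
Each of Conjectures~\ref{conj:cic}, \ref{conj:parabolic},
and~\ref{conj:atoms} implies the other two.
\end{theorem}

Sentinelli \cite{Sentinelli} later showed that Conjecture~\ref{conj:parabolic}
is also equivalent to its restriction to maximal quotients. A proof of
Conjecture~\ref{conj:cic} has recently been announced \cite{OpenAI}. We make no
use of it, but Theorem~\ref{thm:main} carries it over to the parabolic
conjectures.

The proof in \cite{BG}, the only earlier one known to us, is already short, and
we keep its outline: Deodhar's formulas express parabolic polynomials as sums
over the coset $uW_J$, so one must show that $\varphi$ matches the two cosets.
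The simplification lies in this key step. Barkley and Gaetz identify the
\emph{complement} of the coset with the order filter generated by $A^J_{u,v}$
\cite[Lem.~3.4]{BG}; as they note, this also follows from a result of Sentinelli
on projections. Their argument needs two theorems about the poset $W^J$: the
projection $W\to W^J$ preserves order, and $W^J$ is graded by length
\cite[Prop.~2.5.1 and Cor.~2.5.6]{BB}.

We need neither. We start from the atoms \emph{outside} $A^J_{u,v}$ and build
the coset upward by a local rule:
\begin{center}
\emph{an element which covers two elements of a coset lies in that coset.}
\end{center}
The rule follows from a single multiplication by a reflection. Growing a set
from its atoms in this way is a variant of \emph{diamond closure}, which was
used for ordinary Kazhdan--Lusztig polynomials in
\cite{Patimo,Blundell,BG-elementary}. The closest statements are
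\cite[Lems.~4.2 and~4.3]{BG-elementary}, for symmetric groups.

Section~\ref{sec:prelim} fixes notation. In Section~\ref{sec:covers} we match
the cosets, and in Section~\ref{sec:applications} we deduce
Theorem~\ref{thm:main}. A reader who takes Deodhar's formulas as known, as is
done in \cite{BG}, can stop there. Appendix~\ref{sec:appendix} checks these
formulas using the same lemma as Section~\ref{sec:covers}, so the whole proof
rests only on the definitions and on facts (F1) and (F2) below.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Reduced words and cosets}

Let $(W,S)$ be a Coxeter system with identity $e$, length function $\ell$, and
Bruhat order $\leq$. For $J\subseteq S$, let $W_J=\langle J\rangle$, and let
$W^J$ consist of the elements having no reduced word that ends in a letter of
$J$. We use two basic facts \cite[\S2.2 and \S2.4]{BB}.
\begin{itemize}
\item[(F1)] Bruhat order on $W$ is graded by $\ell$. Given a reduced word for
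$y$, we have $z\leq y$ exactly when some subword of it is a reduced word for
$z$. In particular, each element covered by $y$ has a reduced word obtained by
deleting one letter.
\item[(F2)] Every $y\in W$ factors uniquely as $y=y^Jy_J$ with $y^J\in W^J$ and
$y_J\in W_J$, and lengths add in this factorization.
\end{itemize}

\subsection{The polynomials}

\begin{definition}[\cite{KL,Deodhar}]
\label{def:R}
Let $x\in\{-1,q\}$. The polynomials $R^{J,x}_{u,v}$, for $u,v\in W^J$, vanish
unless $u\leq v$, equal $1$ when $u=v$, and satisfy
\begin{equation}
\label{eq:R}
R^{J,x}_{u,v}=
\begin{cases}
R^{J,x}_{su,sv} & \text{if } su<u,\\
(q-1)R^{J,x}_{u,sv}+qR^{J,x}_{su,sv} & \text{if } u<su\in W^J,\\
(q-1-x)R^{J,x}_{u,sv} & \text{if } u<su\notin W^J
\end{cases}
\end{equation}
whenever $s\in S$ and $sv<v$.
\end{definition}

\begin{definition}[\cite{KL,Deodhar}]
\label{def:P}
The $P^{J,x}_{u,v}$, for $u,v\in W^J$, are the unique polynomials which vanish
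unless $u\leq v$, equal $1$ when $u=v$, have degree less than
$\frac12(\ell(v)-\ell(u))$ when $u<v$, and satisfy
\begin{equation}
\label{eq:P}
q^{\ell(v)-\ell(u)}P^{J,x}_{u,v}(q^{-1})
=\sum_{\sigma\in[u,v]^J}R^{J,x}_{u,\sigma}P^{J,x}_{\sigma,v}.
\end{equation}
\end{definition}

Taking $J=\emptyset$ gives the ordinary polynomials $R_{u,v}$ and $P_{u,v}$.
Deodhar's formulas relate the two settings.

\begin{theorem}[{Deodhar \cite[Prop.~2.12 and Rem.~3.8]{Deodhar}}]
\label{thm:deodhar}
If $u,v\in W^J$, then
\[
R^{J,x}_{u,v}=\sum_{w\in W_J}(-x)^{\ell(w)}R_{uw,v}
\quad\text{and}\quad
P^{J,q}_{u,v}=\sum_{w\in W_J}(-1)^{\ell(w)}P_{uw,v}.
\]
\end{theorem}

\section{Cosets and cover relations}
\label{sec:covers}

\begin{theorem}
\label{thm:cosets}
Let $\varphi$ satisfy the hypothesis of Conjecture~\ref{conj:atoms}, and put
$C_i=u_iW_{J_i}\cap[u_i,v_i]$ for $i=1,2$. Then $\varphi(C_1)=C_2$.
\end{theorem}

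We begin with the lemma on covers. Its statements are known: (a) is
\cite[Cor.~2.5.2]{BB}, and (b) follows from the fact that a nonempty
intersection of a coset with a Bruhat interval has a greatest element
\cite{MM,OR,Marietti3}. Here we read both directly from one reduced word.

\begin{lemma}
\label{lem:covers}
Let $u\in W^J$. An element $y\in W$ lies in $uW_J$ if either
\begin{itemize}
\item[(a)] $y$ covers $u$ and $y\notin W^J$, or
\item[(b)] $y$ covers two distinct elements of $uW_J$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that $y\notin uW_J$. Write $y$ as a reduced word $s_1\cdots s_k$ for
$y^J$ followed by a reduced word for $y_J$. Deleting a letter of $y_J$ does not
change the coset, so any element of $uW_J$ covered by $y$ arises by deleting
some $s_i$.

In case (a), this gives a reduced word for $u$ ending in the word for
$y_J\neq e$, contrary to $u\in W^J$. In case (b), it gives $i<j$ with
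\[
s_1\cdots\widehat{s_i}\cdots s_k\,W_J=s_1\cdots\widehat{s_j}\cdots s_k\,W_J.
\]
Multiplying on the left by $s_1\cdots s_{i-1}s_is_{i-1}\cdots s_1$ yields
\[
y^JW_J=s_1\cdots\widehat{s_i}\cdots\widehat{s_j}\cdots s_k\,W_J,
\]
which is impossible because $y^J$ is the shortest element of its coset.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cosets}]
By symmetry it is enough to show that $\varphi(y)\in C_2$ for every $y\in C_1$.
Write $y=u_1r_1\cdots r_m$, where $r_1\cdots r_m$ is a reduced word in $J_1$,
and induct on $m$. For $m=0$ we have $\varphi(y)=u_2$. For $m=1$, the element
$y$ is an atom outside $W_1^{J_1}$, so $\varphi(y)$ is an atom outside
$W_2^{J_2}$ and Lemma~\ref{lem:covers}(a) applies.

For $m\geq2$, the element $y$ covers $u_1r_2\cdots r_m$ and
$u_1r_1\cdots r_{m-1}$, both of which lie in $C_1$. They are distinct, since
otherwise $r_1\cdots r_m$ would equal the shorter product $r_2\cdots r_{m-1}$.
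By induction $\varphi(y)$ covers two distinct elements of $C_2$, and
Lemma~\ref{lem:covers}(b) applies.
\end{proof}

\section{Application to the conjectures}
\label{sec:applications}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Conjecture~\ref{conj:cic} implies Conjecture~\ref{conj:atoms}.}
After vanishing terms are dropped, Theorem~\ref{thm:deodhar} reads
\[
R^{J_i,x}_{u_i,v_i}=\sum_{y\in C_i}(-x)^{\ell(y)-\ell(u_i)}R_{y,v_i},
\qquad
P^{J_i,q}_{u_i,v_i}=\sum_{y\in C_i}(-1)^{\ell(y)-\ell(u_i)}P_{y,v_i}.
\]
By Theorem~\ref{thm:cosets}, $\varphi$ gives a rank-preserving bijection
$C_1\to C_2$. Since $[y,v_1]\cong[\varphi(y),v_2]$, Conjecture~\ref{conj:cic}
makes the sums for $i=1$ and $i=2$ agree term by term.

\emph{Conjecture~\ref{conj:atoms} implies Conjecture~\ref{conj:parabolic}.}
Part (a) is immediate, as its hypothesis is stronger. For (b), induct on the
common length $d$ of the two intervals, the case $d=0$ being trivial. For $d>0$,
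equation \eqref{eq:P} and the degree bound show that $-P^{J_i,x}_{u_i,v_i}$
consists of the terms of degree less than $d/2$ in
\[
\sum_{\sigma\in[u_i,v_i]^{J_i}\setminus\{u_i\}}
R^{J_i,x}_{u_i,\sigma}P^{J_i,x}_{\sigma,v_i}.
\]
For $\sigma\in[u_1,v_1]^{J_1}$, the restrictions of $\varphi$ to $[u_1,\sigma]$
and $[\sigma,v_1]$ again satisfy the hypothesis of
Conjecture~\ref{conj:parabolic}. The two sums therefore agree, by part (a) and
induction.

\emph{Conjecture~\ref{conj:parabolic} implies Conjecture~\ref{conj:cic}.}
Take $J_1=J_2=\emptyset$.
\end{proof}

\begin{remark}
The argument works one isomorphism at a time. Part (a) of
Conjecture~\ref{conj:atoms} required only the equalities
$R_{y,v_1}=R_{\varphi(y),v_2}$, and part (b) only the equalities
$P_{y,v_1}=P_{\varphi(y),v_2}$. Conjecture~\ref{conj:parabolic} required only
that $\varphi$ preserve the $R$-polynomials of all subintervals. Thus we also
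recover the criterion \cite[Thm.~3.3]{BG}, from which the results of that paper
on lower, short edge, and coelementary intervals are derived.
\end{remark}

\appendix
\section{Deodhar's formulas}
\label{sec:appendix}

The following is the usual computation in Deodhar's Hecke module, carried out
on coefficients so that no module is needed.

\begin{proof}[Proof of Theorem~\ref{thm:deodhar}]
For $u\in W^J$ and any $v\in W$, consider the finite sum
$F_{u,v}=\sum_{w\in W_J}(-x)^{\ell(w)}R_{uw,v}$. We first check that $F$ obeys
the recurrence \eqref{eq:R} whenever $sv<v$.

If $su\in W^J$, which is automatic when $su<u$, then
$\ell(suw)-\ell(uw)=\ell(su)-\ell(u)$ for all $w\in W_J$. Summing the ordinary
recurrence over $w$ gives the first two cases. If $su\notin W^J$, then $su=ur$
for some $r\in J$ by Lemma~\ref{lem:covers}(a). Left multiplication by $s$ then
splits $uW_J$ into pairs $y<sy$. Since $q=-x(q-1-x)$, each pair satisfies
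\begin{align*}
R_{y,v}-xR_{sy,v}&=(q-1-x)R_{y,sv}+qR_{sy,sv}\\
&=(q-1-x)(R_{y,sv}-xR_{sy,sv}).
\end{align*}
Summing with weights $(-x)^{\ell(y)-\ell(u)}$ gives the third case.

Now fix $w\in W_J$. The third case gives $F_{e,w}=(q-1-x)^{\ell(w)}$, while
$F_{u,w}=0$ for $u\neq e$ because $[e,w]\subseteq W_J$. By the recurrence and
induction on $\ell(\sigma)$,
\begin{equation}
\label{eq:F}
F_{u,\sigma w}=(q-1-x)^{\ell(w)}R^{J,x}_{u,\sigma}
\qquad\text{for all } u,\sigma\in W^J.
\end{equation}
The case $w=e$ is the first formula.

For the second, take $x=q$ and put
$G_{u,v}=\sum_{w\in W_J}(-1)^{\ell(w)}P_{uw,v}$ for $u,v\in W^J$. We have
$uw\geq u$ for all $w\in W_J$, and $uw=v$ only if $u=v$ and $w=e$. Hence $G$
inherits from $P$ the vanishing, normalization, and degree conditions of
Definition~\ref{def:P}. Finally, the ordinary case of \eqref{eq:P}, followed by
\eqref{eq:F}, gives
\[
q^{\ell(v)-\ell(u)}G_{u,v}(q^{-1})
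=\sum_{z\in W}F_{u,z}P_{z,v}
=\sum_{\sigma\in W^J}R^{J,q}_{u,\sigma}G_{\sigma,v}.
\]
So $G$ satisfies \eqref{eq:P}, and $G_{u,v}=P^{J,q}_{u,v}$ by uniqueness.
\end{proof}

\end{document}
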